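# A short proof of the transverse instability of Dirac line solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelinovsky and Shimabukuro proved that the line solitons of two planar Dirac equations, of massive Thirring and Gross–Neveu type, are spectrally unstable under long transverse waves. We give one short proof for both models and all frequencies. It reduces the problem to a 2×2 matrix that is diagonal in the long-wave limit. The proof also shows that the unstable Gross–Neveu eigenvalue is real, and it extends to the nonlinearities that arise from stripe and hexagonal potentials.

## 1. The theorem and its history

The two models are

$$
\begin{aligned} i(u_t+u_x)+v+u_{yy}&=|v|^2u,\\ i(v_t-v_x)+u+v_{yy}&=|u|^2v, \end{aligned}\tag{MT}
$$

$$
\begin{aligned} i(u_t+u_x)+v+v_y&=(\bar uv+u\bar v)v,\\ i(v_t-v_x)+u-u_y&=(\bar uv+u\bar v)u. \end{aligned}\tag{GN}
$$

They have line solitons $(u,v)=e^{i\omega t}(U(x),\bar U(x))$, for $\omega\in(-1,1)$ in (MT) and $\omega\in(0,1)$ in (GN). Write $\omega=\cos\gamma$ and $\mu=\sin\gamma$ with $0<\gamma<\pi$. Then

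$$
U=\mu\left(\sqrt{1+\omega}\cosh\mu x-i\sqrt{1-\omega}\sinh\mu x\right)\times
\begin{cases}\sqrt2\,(\omega+\cosh2\mu x)^{-1}&\text{(MT)},\\ (1+\omega\cosh 2\mu x)^{-1}&\text{(GN)}.\end{cases}\tag{1}
$$

Remove the factor $e^{i\omega t}$, perturb $(u,\bar u,v,\bar v)$ by $\mathbf U(x)e^{\lambda t+ipy}$ with $p$ real, and linearize. This gives the spectral problem (3.2)–(3.4) of [PS], which we write out in (3) below. We call $\lambda$ an *eigenvalue* if there is a nonzero solution $\mathbf U\in H^1(\mathbb R,\mathbb C^4)$. At $\lambda=p=0$, translation and gauge invariance give the solutions

$$
\mathbf U_t=(U',\bar U',\bar U',U'),\qquad \mathbf U_g=i(U,-\bar U,\bar U,-U).
$$

**Theorem 1.** *Fix either model and any $\omega$ in its existence interval. There are $p_0>0$ and positive, even, real-analytic functions $\Lambda_r,\Lambda_i$ on $(-p_0,p_0)$ such that*

$$
\pm p\Lambda_r(p)\qquad\text{and}\qquad \pm ip\Lambda_i(p)
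$$

*are eigenvalues for every $0<|p|<p_0$. Suitably normalized eigenvectors converge in $H^1$ as $p\to0$, with error $O(p)$, to the limits in this table.*

| Model | Limit for the real pair | Limit for the imaginary pair | $\Lambda_r(0)^2$ | $\Lambda_i(0)^2$ |
|---|---|---|---|---|
| (MT) | $\mathbf U_t$ | $\mathbf U_g$ | $\Vert U'\Vert_{L^2}^2/\mu$ | $2\mu\gamma$ |
| (GN) | $\mathbf U_g$ | $\mathbf U_t$ | $\mu^2$ | $1-\mu/\log\frac{1+\mu}{\omega}$ |

### Previous results

Theorem 1 contains the main theorem of Pelinovsky and Shimabukuro [PS, Theorem 3.3]. That theorem gives an eigenvalue with $\operatorname{Re}\lambda>0$, an imaginary pair, and the above limits in $L^2$. Their Lemmas 3.5 and 3.7 give asymptotic expansions.

Theirs is the only earlier proof I know. Following the long-wave method of Zakharov and Rubenchik [ZR], it perturbs the four-dimensional generalized kernel of the non-self-adjoint problem. It computes tables of inner products among four vectors for (MT) and six for (GN). It then solves one infinite-dimensional equation and two vector equations in succession, carrying estimates from each to the next. This justification is written out for (MT) and stated to carry over to (GN).

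The short general instability criterion of Rousset and Tzvetkov [RT] does not apply here. It requires a self-adjoint operator that is bounded below, and Dirac operators are not.

### What is new

The main contribution is the simpler proof. We put $\lambda=pz$ and treat the spectral parameter as part of the perturbation. The unperturbed operator is then self-adjoint with a two-dimensional kernel, and a Neumann series eliminates everything outside that kernel.

This removes the analysis of Jordan blocks, the adjoint generalized kernel, the non-self-adjoint resolvent estimate and the chain of error estimates. What remains is two inner products for (MT), four for (GN), and one real scalar equation. The only general theorems used are Weyl's theorem on the essential spectrum and the scalar implicit function theorem.

The proof has two further consequences.

- The unstable (GN) eigenvalue is real. In [PS] this is observed numerically but not proved.
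- The result holds for the physical stripe and hexagonal nonlinearities (Theorem 2), as anticipated in [PS, §5]. The proof of Theorem 1 does not depend on this extension.

The ingredients have precedents. The elimination is the classical Schur complement, or Lyapunov–Schmidt, formula. The splitting into two 2×2 operators appears in [CP, BC]. The four explicit solutions in Step 3 appear in [PS] in other coordinates; see also [BCS] for the first two and [C] for the third. We derive all of these below.

## 2. Coordinates

Let

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$

These matrices anticommute pairwise, and $\sigma_3J=\sigma_1$, $\sigma_1\sigma_3=-J$. Norms and inner products are those of $L^2(\mathbb R)$, linear in the second slot. Put $(\varepsilon,\delta)=(1,0)$ for (MT) and $(\varepsilon,\delta)=(0,1)$ for (GN).

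Substitute $u=\psi_1+i\psi_2$ and $v=\psi_1-i\psi_2$. Adding and subtracting the two equations gives

$$
i\psi_t+\varepsilon\psi_{yy}-i\delta\sigma_1\psi_y=J\psi_x-\sigma_3\psi+N(\psi),\qquad
N(\psi)=\begin{cases}(\psi^{\mathsf T}\psi)\bar\psi&\text{(MT)},\\ 2(\bar\psi^{\mathsf T}\sigma_3\psi)\sigma_3\psi&\text{(GN)}.\end{cases}
$$

The soliton profile becomes the real vector $\phi=(\operatorname{Re}U,\operatorname{Im}U)^{\mathsf T}$. It satisfies

$$
J\phi'+\omega\phi-\sigma_3\phi+N(\phi)=0,\qquad \phi(-x)=\sigma_3\phi(x).\tag{2}
$$

By (1), $\phi$ and its derivatives in $x$ and $\omega$ decay exponentially.

Write $\psi=e^{i\omega t}(\phi+a+ib)$, linearize, and separate real and imaginary parts. For modes proportional to $e^{\lambda t+ipy}$ we obtain

$$
\begin{aligned}(L_++\varepsilon p^2)a+(\lambda-i\delta p\sigma_1)b&=0,\\ (L_-+\varepsilon p^2)b-(\lambda-i\delta p\sigma_1)a&=0.\end{aligned}\tag{3}
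$$

Here $L_-=J\partial_x+\omega+Y$, and

$$
\begin{aligned}
&\text{(MT):}& Y&=2\phi\phi^{\mathsf T}-|\phi|^2-\sigma_3, & L_+&=L_-+2|\phi|^2,\\
&\text{(GN):}& Y&=(2\phi^{\mathsf T}\sigma_3\phi-1)\sigma_3, & L_+&=L_-+4\sigma_3\phi\phi^{\mathsf T}\sigma_3.
\end{aligned}
$$

In both cases $Y$ is real, symmetric and traceless, so it anticommutes with $J$.

In (3), $a$ and $b$ take values in $\mathbb C^2$. The original unknown is

$$
\mathbf U=(\xi_1+i\xi_2,\ \eta_1-i\eta_2,\ \xi_1-i\xi_2,\ \eta_1+i\eta_2),\qquad \xi=a+ib,\quad \eta=a-ib.
$$

This constant invertible map sends $e_t=(\phi',0)$ to $\mathbf U_t$ and $e_g=(0,\phi)$ to $\mathbf U_g$. It therefore suffices to study (3).

## 3. Proof of Theorem 1

### Step 1. Reduction to a 2×2 matrix

The operator $L=\operatorname{diag}(L_+,L_-)$ is self-adjoint with domain $H^1$. Equation (2) and its $x$-derivative say that $L_-\phi=0$ and $L_+\phi'=0$.

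Each equation $L_\pm w=0$ has the form $w'=JA(x)w$ with $A$ symmetric. Since $JA$ is traceless, the Wronskian of two solutions is constant, and it is zero if both lie in $H^1$. Hence $\ker L=\operatorname{span}(e_t,e_g)$.

The operators $L_\pm$ differ by decaying potentials from $J\partial_x+\omega-\sigma_3$, whose spectrum is $\mathbb R\setminus(\omega-1,\omega+1)$. By Weyl's theorem, $0$ is not in the essential spectrum of $L$. Let $\Pi$ be the orthogonal projection onto $\ker L$. Let $R=\operatorname{diag}(R_+,R_-)$ be the inverse of $L$ on $(\ker L)^\perp$, extended by zero on $\ker L$. Then $R:L^2\to H^1$ is bounded and $LR=1-\Pi$.

With $\lambda=pz$ and $w=(a,b)$, equation (3) reads $(L+pV)w=0$, where

$$
V=V(z,p)=\varepsilon p+B,\qquad B=\begin{pmatrix}0&T\\-T&0\end{pmatrix},\qquad T=z-i\delta\sigma_1.
$$

Since $T$ is a constant symmetric matrix,

$$
\langle\phi,T\phi'\rangle=\langle\phi',T\phi\rangle=\tfrac12\int(\phi^{\mathsf T}T\phi)'\,dx=0.
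$$

Thus $\Pi B\Pi=0$.

For $z$ in any fixed disc and $p$ small, the Neumann series for $(1+pRV)^{-1}$ converges and is analytic in $(z,p)$. Given $k\in\ker L$, put $w=(1+pRV)^{-1}k$. Then

$$
w=k-pRVw,\qquad \Pi w=k,\qquad \|w-k\|_{H^1}=O(|p|\,\|k\|).\tag{4}
$$

In particular $Lw=-p(1-\Pi)Vw$, and so

$$
(L+pV)w=p\,\Pi Vw=p\,\Pi V(k-pRVw)=p^2M(z,p)k,\tag{5}
$$

where

$$
M(z,p)=\Pi\left[\varepsilon-VRV(1+pRV)^{-1}\right]\Big|_{\ker L}.
$$

Regard $M$ as an analytic 2×2 matrix in the basis $(e_t,e_g)$, and put $d=\det M$. By (4) and (5), **if $d(z,p)=0$, then $pz$ is an eigenvalue.**

### Step 2. Symmetries

Each of the following isometric involutions commutes with $L$, and hence with $\Pi$ and $R$. For the first one, use $\phi(-x)=\sigma_3\phi(x)$.

| Image of $(a,b)$ | Conjugates $V(z,p)$ to |
|---|---|
| $(-\sigma_3a(-x),\ \sigma_3b(-x))$ | $V(-z,p)$ |
| $(\bar a,-\bar b)$ | $V(-\bar z,p)$ |
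| $(a,-b)$ | $-V(z,-p)$ |

The first fixes both $e_t$ and $e_g$, and the second is antilinear. The formula for $M$ therefore gives

$$
M(-z,p)=M(z,p),\qquad d(-\bar z,p)=\overline{d(z,p)},\qquad d(z,-p)=d(z,p).\tag{6}
$$

In particular, **$d(z,p)$ is real when $z$ is real or purely imaginary.**

### Step 3. The matrix at $p=0$

The operator $-BRB=\operatorname{diag}(TR_-T,\,TR_+T)$ is block diagonal. Hence $M(z,0)=\operatorname{diag}(m_t(z),m_g(z))$. The entries are quadratic in $z$, and by (6) they have no linear term. Writing $q_\pm(h)=\langle h,R_\pm h\rangle$, we get

$$
\begin{aligned}\|\phi'\|^2m_t(z)&=\varepsilon\|\phi'\|^2+z^2q_-(\phi')-\delta\,q_-(\sigma_1\phi'),\\
\|\phi\|^2m_g(z)&=\varepsilon\|\phi\|^2+z^2q_+(\phi)-\delta\,q_+(\sigma_1\phi).\end{aligned}\tag{7}
$$

If $h=L_\pm f$ with $f\in H^1$, then $q_\pm(h)=\langle h,f\rangle$. So we only need a preimage of each of the four vectors.

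Differentiating (2) in $\omega$ gives $L_+\partial_\omega\phi=-\phi$. Next, $J\phi'+\omega\phi+Y\phi=0$ gives

$$
L_-(x\phi)=J\phi,\qquad L_-(J\phi)=J(J\phi'+\omega\phi-Y\phi)=-2\phi'+2\omega J\phi.
$$

For (GN), $Y$ is a multiple of $\sigma_3$ and $\phi^{\mathsf T}\sigma_3\sigma_1\phi=0$. Therefore

$$
\begin{aligned}L_+(\sigma_1\phi)=L_-(\sigma_1\phi)&=\sigma_1(-J\phi'+\omega\phi-Y\phi)=2\omega\sigma_1\phi,\\
L_-(\sigma_3\phi)&=\sigma_3(-J\phi'+\omega\phi+Y\phi)=-2\sigma_1\phi'.\end{aligned}
$$

Put $Q=\|\phi\|^2$, $K=\langle\phi',J\phi\rangle$ and $E=\omega Q+K$. The identities above yield

$$
\begin{aligned}
q_+(\phi)&=\langle\phi,-\partial_\omega\phi\rangle=-\tfrac12\partial_\omega Q,\\
q_-(\phi')&=\langle\phi',\omega x\phi-\tfrac12J\phi\rangle=-\tfrac12E,\\
q_+(\sigma_1\phi)&=\langle\sigma_1\phi,\tfrac1{2\omega}\sigma_1\phi\rangle=\tfrac1{2\omega}Q&&\text{(GN)},\\
q_-(\sigma_1\phi')&=\langle\sigma_1\phi',-\tfrac12\sigma_3\phi\rangle=\tfrac12K&&\text{(GN)}.
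\end{aligned}\tag{8}
$$

To evaluate these, write $\phi=|\phi|(\cos\theta,-\sin\theta)^{\mathsf T}$. By (1), $\tan\theta=\tan(\gamma/2)\tanh\mu x$. So $\theta$ increases from $-\gamma/2$ to $\gamma/2$, and

$$
\theta'=\frac{\mu^2}{\omega+\cosh2\mu x}=\cos2\theta-\omega,\qquad |\phi|^2=\rho(\theta)\,\theta',\tag{9}
$$

where $\rho=2$ for (MT) and $\rho=\sec^22\theta$ for (GN). It follows that

$$
K=\int|\phi|^2\theta'\,dx>0,\qquad Q=\int_{-\gamma/2}^{\gamma/2}\rho\,d\theta,\qquad E=\int_{-\gamma/2}^{\gamma/2}\rho\cos2\theta\,d\theta.\tag{10}
$$

Since $d\gamma/d\omega=-1/\mu$, we also have $\partial_\omega Q=-\rho(\gamma/2)/\mu$.

For (MT), $Q=2\gamma$ and $E=2\mu$, so (7) becomes

$$
\|\phi'\|^2m_t=\|\phi'\|^2-\mu z^2,\qquad Q\,m_g=2\gamma+\frac{z^2}{\mu}.
$$

For (GN), $Q=\mu/\omega$ and $E=\mu+K=\log\frac{1+\mu}\omega$, so (7) becomes

$$
\|\phi'\|^2m_t=-\frac{Ez^2+K}{2},\qquad Q\,m_g=\frac{z^2-\mu^2}{2\mu\omega^2}.
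$$

Thus **$d(\cdot,0)=m_tm_g$ has four simple zeros, a real pair and an imaginary pair.** The real pair belongs to $m_t$ for (MT) and to $m_g$ for (GN). The zeros are $\pm\Lambda_r(0)$ and $\pm i\Lambda_i(0)$, with the values stated in Theorem 1.

### Step 4. Conclusion

Take the disc in Step 1 large enough to contain these zeros, and let $z_0$ be $\Lambda_r(0)$ or $i\Lambda_i(0)$. By Step 2, the analytic function $(s,p)\mapsto d(sz_0,p)$ is real for real $s$ and $p$. By Step 3, it has a simple zero at $s=1$ when $p=0$.

The implicit function theorem gives a real-analytic zero $s(p)$ with $s(0)=1$. It is even in $p$, by (6) and local uniqueness. By (5) and (6), both numbers $\pm p\,s(p)z_0$ are eigenvalues. This defines $\Lambda_r(p)$ and $\Lambda_i(p)$.

Suppose that $m_t(z_0)=0$. At the points $(\pm s(p)z_0,p)$ we have $M_{21}=O(p)$ and $M_{22}\to m_g(z_0)\ne0$. Since $\det M=0$ there, the vector

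$$
k=e_t-\frac{M_{21}}{M_{22}}\,e_g
$$

lies in $\ker M$. By (4), the corresponding eigenvector is $e_t+O(p)$ in $H^1$. If instead $m_g(z_0)=0$, exchange the two indices to get $e_g+O(p)$. This proves Theorem 1. ∎

**Remark.** Evenness gives the expansions $\lambda=\pm pz_0+O(p^3)$ with no higher-order computation. For (MT), the value of $\Lambda_i(0)$ printed in [PS, Lemma 3.5] is larger than ours by a factor $\sqrt2$. The derivative of $Q=2\arccos\omega$ is taken there to be $-1/\mu$ instead of $-2/\mu$. This does not affect their main theorem.

## 4. Extension to the physical nonlinearities

The equations derived from periodic potentials [PS, §2] have the left sides of (MT) and (GN). Their right sides are, respectively,

$$
\alpha_1(|u|^2+|v|^2)\binom uv+(\alpha_2-\alpha_1)\binom{|v|^2u}{|u|^2v},\tag{S}
$$

$$
(\beta_1+\beta_2)(|u|^2+|v|^2)\binom uv+(\beta_1-\beta_2)(\bar uv+u\bar v)\binom vu.\tag{H}
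$$

Stripe potentials give $\alpha_2=2\alpha_1>0$, and hexagonal potentials give $\beta_1,\beta_2>0$. Neither case is covered by Theorem 1.

**Theorem 2.** *Assume $\alpha_1\ge0$ and $\alpha_1+\alpha_2>0$ in (S), or $\beta_1>0$ and $\beta_1+\beta_2>0$ in (H). For every $\omega\in(-1,1)$, the function $\phi_0$ in (11) below is a line soliton profile. Apart from the values of $\Lambda_r(0)$ and $\Lambda_i(0)$, Theorem 1 holds for (S) as for (MT), and for (H) as for (GN). For (H), $\Lambda_r(0)=\sqrt{1-\omega^2}$, independently of $\beta_1$ and $\beta_2$.*

*Proof.* In the variable $\psi$, the nonlinearity is $c|\psi|^2\psi$ plus a multiple of the former $N(\psi)$. Here $c=2\alpha_1$ or $c=2(\beta_1+\beta_2)$, so $c\ge0$. On real vectors $r(\cos\vartheta,-\sin\vartheta)^{\mathsf T}$, the nonlinearity is the gradient of $r^4/(2\rho(\vartheta))$, where

$$
\frac1\rho=\frac{\alpha_1+\alpha_2}2\quad\text{for (S)},\qquad \frac1\rho=2\beta_1\cos^22\vartheta+(\beta_1+\beta_2)\sin^22\vartheta\quad\text{for (H)}.
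$$

In both cases $\rho(\vartheta)=\tilde\rho(\sin2\vartheta)$, with $\tilde\rho$ smooth, even and positive on $[-1,1]$.

*The profile.* Keep the function $\theta(x)$ of (9). For real $s$, define

$$
\phi_s=r(\cos\vartheta,-\sin\vartheta)^{\mathsf T},\qquad \vartheta=\theta+s,\qquad r^2=\rho(\vartheta)\theta'.\tag{11}
$$

We claim that $J\phi_s'+\nabla H_s(\phi_s)=0$, where

$$
H_s=\frac{r^2}2\big(\omega-\cos2(\vartheta-s)\big)+\frac{r^4}{2\rho(\vartheta)}.
$$

In polar form the claim reads $r\vartheta'=\partial_rH_s$ and $rr'=-\partial_\vartheta H_s$. Substituting (11) and $\theta'=\cos2\theta-\omega$ gives the first equation, and also $H_s(\phi_s)=0$. Differentiating $H_s(\phi_s)=0$ in $x$ and dividing by $\vartheta'>0$ gives the second. At $s=0$ the claim is the profile equation, so $\phi=\phi_0$ satisfies (2) with the new nonlinearity.

Steps 1, 2 and 4 and formula (7) apply unchanged. It remains to recompute (8).

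*Both models.* As before, $q_+(\phi)=-\frac12\partial_\omega Q=\rho(\gamma/2)/(2\mu)>0$.

Now $L_-=J\partial_x+\tau+Y$ with $\tau=\omega+c|\phi|^2$. The matrix $Y$ is still symmetric and traceless, and it is a multiple of $\sigma_3$ for (H). The computation in Step 3, with $\int_0^x\tau$ in place of $\omega x$, gives $q_-(\phi')=-E/2$, where now

$$
E=\int\tau|\phi|^2dx+K=\frac12\int_{-\mu}^{\mu}\tilde\rho(\zeta)\,d\zeta+c\int|\phi|^4dx>0.
$$

For (S), these two signs and (7) show that $m_t$ has two nonzero real zeros and $m_g$ has two nonzero imaginary zeros, as required.

*Model (H).* The identity $L_-(\sigma_3\phi)=-2\sigma_1\phi'$ still holds. So $q_-(\sigma_1\phi')=K/2>0$, and $m_t$ has the zeros $\pm i\sqrt{K/E}$.

As a function on $\mathbb R^2$, $\partial_sH_s|_{s=0}=-r^2\sin2\vartheta$ is the quadratic form of $\sigma_1$. Differentiating the equation for $\phi_s$ at $s=0$ therefore gives $L_+\partial_s\phi_s|_{s=0}=-2\sigma_1\phi$. Hence

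$$
q_+(\sigma_1\phi)=-\frac14\,\partial_s\langle\phi_s,\sigma_1\phi_s\rangle\Big|_{s=0}
=\frac14\,\partial_s\int_{s-\gamma/2}^{s+\gamma/2}\rho(\vartheta)\sin2\vartheta\,d\vartheta\,\Big|_{s=0}
=\frac{\mu\,\rho(\gamma/2)}2.
$$

This equals $\mu^2q_+(\phi)$. So $Qm_g=q_+(\phi)(z^2-\mu^2)$, with zeros $\pm\mu$. Step 4 completes the proof. ∎
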